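\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Sym}{\operatorname{Sym}}
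\newcommand{\ab}{\operatorname{ab}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[On the measure preserving homeomorphisms of the Cantor set]{On the measure preserving homeomorphisms of the Cantor set: minimal flows and Ramsey properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be the group of homeomorphisms of the Cantor set which preserve the Cantor--Lebesgue measure. We prove that the universal minimal flow of $L$ is not metrizable and that all its orbits are meager. This is a case of a dichotomy for the group preserving all invariant measures of an arbitrary minimal homeomorphism: if the clopen values generate a divisible group, the universal minimal flow is the space of maximal chains, and otherwise all its orbits are meager. We determine the Ramsey degrees of all clopen partitions. In the non-divisible case they are finite exactly for partitions with at most two blocks. We also show that partition regularity of a configuration of partitions follows from the solvability of a system of equations in a free group, and implies its solvability in free nilpotent groups. For independent configurations this gives a necessary and sufficient condition.
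\end{abstract}
\maketitle

\section{Introduction}

Let $E$ be the Cantor set and let $L\le\Homeo(E)$ be the Polish group of all homeomorphisms preserving the Cantor--Lebesgue measure $\lambda$. It is one of two natural building blocks of $\Homeo(E)$, the other being the group $P$ of order preserving homeomorphisms. Vejnar \cite{Ve} proved that $PL$ is comeager in $\Homeo(E)$ and that $PLP$ is the whole group.

A \emph{flow} of a topological group $G$ is a nonempty compact space with a continuous action of $G$. It is \emph{minimal} if all orbits are dense, and the \emph{universal minimal flow} $M(G)$ is the minimal flow which maps onto all the others. For two of the three groups above this flow is known: $M(P)$ is a point by Pestov's theorem \cite{Pe}, and $M(\Homeo(E))$ is Uspenskij's space $\Phi$ of maximal chains of closed sets by a theorem of Glasner and Weiss \cite{GW03}.

Kechris, Soki\'c and Todor\v{c}evi\'c \cite{KST} showed that $M(L)=\Phi$ would follow from a dual Ramsey theorem for partitions into classes of equal size, with all the sizes being powers of two. Hubi\v{c}ka, Kone\v{c}n\'y, Soki\'c and Todor\v{c}evi\'c \cite{HKST} recently proved the theorem without the restriction to powers of two, and Bourneuf, Kiladjian and Thomass\'e announced an independent proof (see \cite{HKST}). The dyadic version, however, is false \cite[Observation 13]{HKST}. This leaves open whether one can repair it by adding finitely much information to each partition, or equivalently \cite{Zu}, whether $M(L)$ is metrizable. We show that one cannot, and we settle the same problem for all Cantor minimal systems.

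Let $\varphi$ be a minimal homeomorphism of $E$, let $K$ be the set of its invariant probability measures, and let $L_\varphi$ be the group of homeomorphisms preserving every $\mu\in K$. This is the closure of the full group of $\varphi$ \cite{GW95,IM}. For a clopen set $U$ let $[U]$ be the function $\mu\mapsto\mu(U)$ on $K$, and let $H$ be the additive group generated by these functions. For the dyadic odometer we get $L_\varphi=L$ and $H=\Z[\frac12]$. The stabilizer of every good measure is also of the form $L_\varphi$ \cite{Ak}.

\begin{theorem}\label{thm:main}
Let $\varphi$ be a minimal homeomorphism of $E$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{main1} If $H$ is divisible, then $M(L_\varphi)=\Phi$.
\item\label{main2} If $H$ is not divisible, then $M(L_\varphi)$ is not metrizable and all its orbits are meager. Moreover, $L_\varphi$ has a metrizable minimal flow all of whose orbits are meager.
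\end{enumerate}
In particular, $M(L)$ is not metrizable and all its orbits are meager.
\end{theorem}

Part \ref{main1} was known for the rational good measure \cite{KST,HKST}. Melleray \cite{Me} proved it for the systems with $d$ ergodic measures and $H=\Q^d$. Part \ref{main2} is proved by means of an explicit flow of $p$-adic multilinear forms.

Our second result locates the failure exactly. For a finite set $A$, an \emph{$A$-partition} is a continuous surjection $\alpha\colon E\to A$. Its \emph{type} is $[\alpha]=([\alpha^{-1}(a)])_{a\in A}\in H^A$. The \emph{coarsenings} of a $B$-partition $\beta$ are the partitions $f\beta$, where $f\colon B\to A$ is onto. The \emph{Ramsey degree} of a type $n\in H^A$ is the least $d\le\infty$ with the following property: for every finite colouring of the $A$-partitions and every type $m$, there is a partition of type $m$ whose coarsenings of type $n$ have at most $d$ colours.

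\begin{theorem}\label{thm:degrees}
The Ramsey degree of a type with $k$ blocks is $k!$ if $H$ is divisible or $k\le2$. In all other cases it is infinite.
\end{theorem}

It remains to ask which particular configurations can be made monochromatic when $H$ is not divisible. A \emph{system} is a set $\cE$ of pairs $(f,f')$ of surjections $B\to A$. Let $m\in H^B$ be a type with $fm=f'm$ for all $(f,f')\in\cE$, where $(fm)_a=\sum_{f(x)=a}m_x$. We call $(\cE,m)$ \emph{partition regular} if for every finite colouring $\kappa$ of the $A$-partitions there is a partition $\beta$ of type $m$ such that
\[
\kappa(f\beta)=\kappa(f'\beta)\qquad\text{for all }(f,f')\in\cE .
\]
A linear order on $B$ and a surjection $f\colon B\to A$ \emph{induce} an order on $A$, in which the fibres of $f$ are compared by their least elements. We say that $\cE$ satisfies the \emph{order condition} if, for some linear order on $B$, the two maps of each pair induce the same order.

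We can also read $\cE$ as the system of equations $f(w)=f'(w)$ for an unknown element $w$ of the free group $F(B)$. Let $\ab(w)\in\Z^B$ be the vector of exponent sums of $w$, let $\gamma_1\supseteq\gamma_2\supseteq\cdots$ denote the lower central series, and put
\begin{align*}
V_\infty&=\{\ab(w): f(w)=f'(w)\text{ for all }(f,f')\in\cE\},\\
V_c&=\{\ab(w): f(w)\equiv f'(w)\bmod\gamma_{c+1}F(A)\text{ for all }(f,f')\in\cE\}.
\end{align*}
These are subgroups of $\Z^B$. For a subgroup $V'\le\Z^B$ we write $V'H$ for the subgroup of $H^B$ generated by the products $vh$ with $v\in V'$ and $h\in H$. A family $\cF$ of surjections $B\to A$ is \emph{independent} if only the constant maps on $B$ factor through two distinct members of $\cF$.

\begin{theorem}\label{thm:rado}
Let $\cE$ and $m$ be as above.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{rado1} If $\cE$ satisfies the order condition and $m\in V_\infty H+qH^B$ for every $q\ge1$, then $(\cE,m)$ is partition regular.
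\item\label{rado2} If $(\cE,m)$ is partition regular, then $\cE$ satisfies the order condition and $m\in V_cH$ for every $c\ge1$.
\item\label{rado3} Let $\cE=\cF\times\cF$, where $\cF$ is an independent family of $n$ maps. Then $(\cE,m)$ is partition regular if and only if $\cE$ satisfies the order condition and $m\in V_nH$.
\end{enumerate}
\end{theorem}

Thus for independent families there is a finite algebraic criterion, in the spirit of Rado's theorem on linear equations \cite{Ra}. We do not know whether the converse of \ref{rado2} holds for all systems, and we do not obtain an explicit model of $M(L)$; see Questions \ref{q:converse} and \ref{q:model}.

Section \ref{sec:prelim} collects the results which we quote, including the theorem of \cite{HKST}. In Section \ref{sec:flow} we construct the flow with meager orbits; this part does not depend on \cite{HKST}. Theorem \ref{thm:rado}\ref{rado1} is proved in Section \ref{sec:suff}, Theorems \ref{thm:main} and \ref{thm:degrees} in Section \ref{sec:main}, and the rest of Theorem \ref{thm:rado} in Section \ref{sec:nil}. We close with an example and two questions.

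\section{Preliminaries}\label{sec:prelim}

\subsection{Clopen values}
We fix $\varphi$ and write $G=L_\varphi$. The group $H$ lies in the space $\Aff(K)$ of continuous affine functions on $K$, so it is torsion-free. We write $h>0$ if $h(\mu)>0$ for all $\mu\in K$, and $H_+=\{h\in H:h>0\}$. The following facts are standard.

\begin{enumerate}[label=\textup{(H\arabic*)}]
\item\label{H1} If $U$ is a nonempty clopen set, then $[U]>0$, and every $h\in H$ with $0<h<[U]$ equals $[U']$ for some clopen $U'\subseteq U$.
\item\label{H2} If $[U]=[U']$, then some $g\in G$ maps $U$ onto $U'$.
\item\label{H3} $H$ is uniformly dense in $\Aff(K)$.
\item\label{H4} The ordered group $(H,H_+\cup\{0\})$ is an inductive limit of groups $\Z^n$ with the coordinatewise order.
\end{enumerate}

For \ref{H1} and \ref{H2} see \cite[Section 2]{GW95}. For \ref{H3} and \ref{H4}, note that $H$ is the dimension group of $\varphi$ modulo infinitesimals. This is a noncyclic simple dimension group \cite{GPS}, so \cite[Chapters 3 and 4]{Ef} applies. When $K$ is a point, $H$ is just a countable dense subgroup of $\R$.

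By \ref{H1}, the types are exactly the vectors in $H_+^A$ with sum $1$. By \ref{H2}, the action $g\alpha=\alpha\circ g^{-1}$ is transitive on the partitions of each type. The stabilizers $G_\alpha$ are open subgroups of countable index and form a base at the identity. By \ref{H3}, every coset of $qH$ in $H$ contains arbitrarily small positive elements.

We denote by $\Z_p$ the ring of $p$-adic integers.

\begin{lemma}\label{lem:chi}
If $p$ is a prime and $h\in H\setminus pH$, then $\chi(h)=1$ for some homomorphism $\chi\colon H\to\Z_p$. Consequently, if $d\ge1$ and $\chi(h)\in d\Z_p$ for all primes $p$ and all $\chi\colon H\to\Z_p$, then $h\in dH$.
\end{lemma}

\begin{proof}
Choose a subset of $H$ which contains $h$ and represents a basis of $H/pH$. Since $H$ is torsion-free, it represents a basis of the $\Z/p^k\Z$-module $H/p^kH$ for every $k$. The coordinates at $h$ are compatible and define $\chi$. If $h\notin dH$, then $h\notin p^kH$ for some prime power $p^k$ dividing $d$. Write $h=p^jh'$ with $j<k$ and $h'\notin pH$, and apply the first statement to $h'$.
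\end{proof}

\subsection{Flows}
A maximal chain of closed sets orders the blocks of each clopen partition according to when it first meets them. In this way $\Phi$ is identified with the space of all families $y=(y_\alpha)$, where $y_\alpha$ is a linear order on the range of $\alpha$ and $y_{f\alpha}$ is induced by $y_\alpha$ and $f$ (see \cite{GW03} and \cite[Section 8]{KPT}). The action is given by $(gy)_{g\alpha}=y_\alpha$.

\begin{lemma}\label{lem:Phi}
The $G$-flow $\Phi$ is minimal.
\end{lemma}

\begin{proof}
Let $y\in\Phi$, let $n\in H_+^A$ be a type and let $a_1<\dots<a_k$ be an order on $A$. It suffices to find $\alpha$ of type $n$ for which $y_\alpha$ is this order. Take a partition whose blocks $C$ all satisfy $[C]<n_a$ for every $a$. Let $C_1,\dots,C_k$ be its first $k$ blocks according to $y$. By \ref{H1} there is $\alpha$ of type $n$ with $C_i\subseteq\alpha^{-1}(a_i)$, and this $\alpha$ works.
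\end{proof}

The next lemma is a form of the correspondence of \cite{KPT,Zu}.

\begin{lemma}\label{lem:degree}
Let $Z$ be a minimal $G$-flow, let $\alpha$ be a partition and let $\theta$ be a continuous $G_\alpha$-invariant map of $Z$ onto a set with $d<\infty$ elements. Then the Ramsey degree of $[\alpha]$ is at least $d$.
\end{lemma}

\begin{proof}
Fix $z\in Z$ and give $g\alpha$ the colour $\theta(g^{-1}z)$. By minimality and compactness there is a finite set $S\subseteq G$ such that $\theta$ takes all $d$ values on $S^{-1}z'$ for every $z'\in Z$. Let $\beta$ refine all $s\alpha$, $s\in S$. Every partition of type $[\beta]$ has the form $g\beta$, and its coarsenings $gs\alpha$ have the colours $\theta(s^{-1}g^{-1}z)$. So all $d$ colours occur.
\end{proof}

\subsection{Words and equipartitions}
Let $A^+$ be the semigroup of nonempty words over $A$. A word of length $N$ is also a map $\{1,\dots,N\}\to A$. A map $f\colon B\to A$ acts on words letter by letter, and $\ab(f(w))=f\ab(w)$. For $v\in\Z^B$ we put $|v|=\sum_xv_x$, and we call $v$ \emph{positive} if all its entries are positive. A \emph{$k$-equipartition} of a finite set is a partition into $k$ classes of equal size.

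\begin{theorem}[{\cite[Theorem 2]{HKST}}]\label{thm:HDR}
Let $k$ divide $l$ and let $r\ge1$. There is a multiple $N$ of $l$ such that for every $r$-colouring of the $k$-equipartitions of $\{1,\dots,N\}$ there is an $l$-equipartition all of whose coarser $k$-equipartitions have the same colour.
\end{theorem}

We use it in the following form. Similar reductions appear in \cite[Section 5]{KST} and \cite[Lemmas 31 and 32]{BKT}.

\begin{corollary}\label{cor:HDR}
Let $B$ be linearly ordered, let $v\in\Z^B$ be positive and let $r\ge1$. There is $e\ge1$ such that for every $r$-colouring $\kappa$ of the words of length $e|v|$ over $A$ there is a word $h\in B^+$ with $\ab(h)=ev$ and the following property. For surjections $f\colon B\to A$, the colour $\kappa(f(h))$ depends only on $fv$ and on the order induced by $f$.
\end{corollary}

\begin{proof}
Let $k=|v|$. Take $N$ from Theorem \ref{thm:HDR} for $k$, $l=k^2$ and $r^{|A|^k}$ colours, and put $e=N/k$. We regard an equipartition as the map which numbers its classes in the order of their least elements. Colour a $k$-equipartition $\pi$ by the tuple $(\kappa(\rho\pi))_{\rho\in A^k}$, and let $\eta$ be the resulting $k^2$-equipartition. Let $x_1<\dots<x_{|B|}$ be the elements of $B$. Choose a word $h_0$ with $\ab(h_0)=kv$ which begins with $x_1^k\cdots x_{|B|}^k$, and put $h=h_0\eta$.

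Given $f$, let $a_1<\dots<a_s$ be the induced order, let $n_i=(fv)_{a_i}$ and let $\rho=a_1^{n_1}\cdots a_s^{n_s}\in A^k$. In $f(h_0)$ the letter $a_i$ occurs $kn_i$ times, and its first $k\ge n_i$ occurrences are consecutive. Divide its positions into $n_i$ classes of size $k$, so that the first $n_i$ positions lie in different classes. This gives a $k$-equipartition $\pi_0$ with $f(h_0)=\rho\pi_0$. Hence $\kappa(f(h))=\kappa(\rho\pi_0\eta)$, which depends only on $\rho$.
\end{proof}

\section{A flow with meager orbits}\label{sec:flow}

In this section $p$ is a prime with $H\ne pH$, and $\chi\colon H\to\Z_p$ is a homomorphism whose range contains a unit (Lemma \ref{lem:chi}). For $L$ we may take any odd $p$ and the inclusion $\Z[\frac12]\subseteq\Z_p$.

Let $T$ be the set of all $\Z_p$-valued functions $t(U_1,\dots,U_p)$ of $p$ clopen sets which are finitely additive in each variable and satisfy
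\begin{equation}\label{eq:T}
\sum_{\sigma\in\Sym(p)}t(U_{\sigma(1)},\dots,U_{\sigma(p)})=\chi[U_1]\cdots\chi[U_p]\qquad\text{for pairwise disjoint }U_1,\dots,U_p .
\end{equation}
With the topology of pointwise convergence $T$ is compact and metrizable. The group $G$ acts continuously by $(gt)(U_1,\dots,U_p)=t(g^{-1}U_1,\dots,g^{-1}U_p)$.

The set $T$ is nonempty. Indeed, order the blocks of a partition, and for blocks $C_1,\dots,C_p$ let $t(C_1,\dots,C_p)$ be $\chi[C_1]\cdots\chi[C_p]$ if $C_1<\dots<C_p$, and $0$ otherwise. This defines $t$ on the algebra generated by the partition, \eqref{eq:T} holds there, and compactness does the rest.

For $p=3$ this formula, taken modulo $3$, is the count of increasing triples used in \cite[Observation 13]{HKST}. The last step of the next proof also parallels the counting argument given there.

\begin{proposition}\label{prop:key}
Let $U,W$ be disjoint nonempty clopen sets with $U\cup W\ne E$, and let
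\[
\theta(t)=t(U,\dots,U,W).
\]
If $t\in T$ and $O$ is a neighbourhood of $t$, then $\theta$ is not constant on $O\cap Gt$.
\end{proposition}

\begin{proof}
We may assume that $O$ consists of the functions which agree with $t$ modulo $p^k$ on all $p$-tuples of blocks of a partition $\cC=(C_0,C_1,\dots,C_s)$, where $k\ge1$. We may also assume that $U$ and $W$ are unions of blocks, $C_0\cap(U\cup W)=\emptyset$, $C_1\subseteq U$ and $C_2\subseteq W$.

Call a partition $\cC'=(C_0',\dots,C'_s)$ \emph{close} if it has the type of $\cC$ and $t$ has the same residues modulo $p^k$ on corresponding tuples of blocks of $\cC$ and $\cC'$. If $g\in G$ maps a close partition $\cC'$ to $\cC$, then $gt\in O$ and $\theta(gt)=t(U',\dots,U',W')$, where $U',W'$ correspond to $U,W$. Denote this value by $\theta(\cC')$. We assume that it is the same for all close partitions and derive a contradiction.

\smallskip\noindent\emph{Step 1: homogeneous pieces.}
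Put $N=p^{k+1}$ and $l=p(k+1)+1$, so that $N^p=p^{l-1}$. Let $M$ be large in terms of $p$, $k$ and $s$. Choose $\varepsilon\in H_+$ such that $\chi(\varepsilon)$ is a unit and $M\varepsilon<[C_i]$ for $i=0,1,2$. By \ref{H1} there are pairwise disjoint clopen sets $Y_{i,j}\subseteq C_i$ with $[Y_{i,j}]=\varepsilon$, for $i=0,1,2$ and $1\le j\le M$.

By Ramsey's theorem there is a set $J\subseteq\{1,\dots,M\}$ of size $2pN$ with the following property. Suppose that each of $Z_1,\dots,Z_p$ is a block of $\cC$ or a set $Y_{i,j}$ with $j\in J$. Then the residue of $t(Z_1,\dots,Z_p)$ modulo $p^l$ does not change if the indices $j$ are moved inside $J$ by an increasing map.

Divide $J$ into intervals $J_1<\dots<J_{2p}$ of size $N$. A \emph{run} is a set $\bigcup_{j\in J_a}Y_{i,j}$, where $i\le 2$ and $a\le2p$. If each of $Z_1,\dots,Z_p$ is a block of $\cC$ or a run, and at least one is a run, then
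\begin{equation}\label{eq:run}
t(Z_1,\dots,Z_p)\equiv0\pmod{p^k}.
\end{equation}
To see this, expand by additivity and group the terms according to the order type of the tuple of indices $j$, equalities included. The terms of one group are congruent modulo $p^l$. Their number is a nonempty product of coefficients $\binom Nd$ with $1\le d\le p$, and each of these is divisible by $p^k$.

\smallskip\noindent\emph{Step 2: close partitions.}
Let $R_1,\dots,R_{2p}$ be the runs in $C_0$, with $R_a$ indexed by $J_a$. Fix a union $Q_1$ of $p-1$ runs in $C_1$ and one run $Q_2$ in $C_2$. For a sequence $\mathbf a=(a_1,\dots,a_p)$ of distinct elements of $\{1,\dots,2p\}$, let $\cC_{\mathbf a}$ be obtained from $\cC$ by moving
\[
Q_1\cup Q_2\ \text{ to }C_0,\qquad R_{a_1}\cup\dots\cup R_{a_{p-1}}\ \text{ to }C_1,\qquad R_{a_p}\ \text{ to }C_2 .
\]
The type is unchanged. The indicator function of each new block differs from that of the old one by a signed sum of indicator functions of runs. Hence $\cC_{\mathbf a}$ is close, by \eqref{eq:run}.

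Let $\tau(\mathbf a)$ be the residue modulo $p^l$ of $t(Y_{0,j_1},\dots,Y_{0,j_p})$, where $j_i\in J_{a_i}$. It depends only on the order type of $\mathbf a$, and
\begin{equation}\label{eq:tau}
t(R_{a_1},\dots,R_{a_p})\equiv N^p\tau(\mathbf a)\pmod{p^l}.
\end{equation}

\smallskip\noindent\emph{Step 3: two summations.}
For $\sigma\in\Sym(p)$ and $I\subseteq\{1,\dots,p\}$ define $\mathbf a(\sigma,I)$ by $a_i=\sigma(i)$ for $i\in I$ and $a_i=p+i$ for $i\notin I$. By our assumption,
\[
\sum_I(-1)^{p-|I|}\,\theta(\cC_{\mathbf a(\sigma,I)})=0 .
\]
Expand each $\theta(\cC_{\mathbf a})$ by additivity, using
\[
U'=(U\setminus Q_1)\cup R_{a_1}\cup\dots\cup R_{a_{p-1}},\qquad W'=(W\setminus Q_2)\cup R_{a_p}.
\]
A term in which some $R_{a_i}$ does not occur cancels in the alternating sum. The remaining terms are $t(R_{a_{\pi(1)}},\dots,R_{a_{\pi(p)}})$, where $\pi\in\Sym(p)$ and $\pi(p)=p$. So \eqref{eq:tau} and $N^p=p^{l-1}$ give
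\begin{equation}\label{eq:alt}
\sum_I(-1)^{p-|I|}\sum_{\pi(p)=p}\tau(\mathbf a(\sigma,I)\circ\pi)\equiv0\pmod p .
\end{equation}

Now sum \eqref{eq:alt} over all $\sigma$. For fixed $I$ and $\pi$ the summand depends only on the order type of $\sigma|_I$, and each order type occurs for $p!/|I|!$ permutations $\sigma$. This number is divisible by $p$ unless $|I|=p$. For $|I|=p$ and each $\pi$, the sum over $\sigma$ is $\chi(\varepsilon)^p$ by \eqref{eq:T}. Hence $(p-1)!\,\chi(\varepsilon)^p\equiv0\pmod p$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:meager}
Let $Y\subseteq T$ be a minimal subflow.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{meagerA} If a minimal flow $Z$ has $Y$ as a factor, then all orbits of $Z$ are meager.
\item\label{meagerB} Every type with at least three blocks has infinite Ramsey degree.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\alpha$ be a partition with at least three blocks and let $U,W$ be two of them. The function $\theta$ is continuous and $G_\alpha$-invariant. By Proposition \ref{prop:key}, its fibres in $Y$ are nowhere dense.

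\ref{meagerA} Let $\pi\colon Z\to Y$ be a factor map. The fibres of $\theta\pi$ are nowhere dense as well. Otherwise finitely many translates of one of them would cover $Z$, and then finitely many translates of a fibre of $\theta$ would cover $Y$. Each $G_\alpha$-orbit in $Z$ lies in one fibre, and each $G$-orbit is a countable union of translates of a $G_\alpha$-orbit.

\ref{meagerB} The set $\theta(Y)$ is infinite, so the number of its residues modulo $p^k$ tends to infinity with $k$. Apply Lemma \ref{lem:degree}.
\end{proof}

\section{From free groups to partitions}\label{sec:suff}

In this section we prove Theorem \ref{thm:rado}\ref{rado1}. We fix an order on $B$ which witnesses the order condition, and put
\[
V=V_1=\{v\in\Z^B: fv=f'v\text{ for all }(f,f')\in\cE\}.
\]
The group $V$ is a direct summand of $\Z^B$, and $m\in VH$ because $H$ is torsion-free. Evaluating $m$ at a point of $K$ gives a positive vector in $V\otimes\R$. Hence $V\otimes\Q$ is spanned by positive vectors of $V$.

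We call $z\in V$ \emph{$r$-good} if for every $r$-colouring $\kappa$ of $A^+$ there is $w\in B^+$ such that $\ab(w)=z$ and $\kappa(f(w))=\kappa(f'(w))$ for all $(f,f')\in\cE$. By Corollary \ref{cor:HDR}, every positive $v\in V$ has an $r$-good positive multiple. We need good vectors in prescribed residue classes as well.

\subsection{Good vectors}
A solution in $F(B)$ may contain inverses of letters, which have no meaning for partitions. We interpret them in a Stone--\v Cech compactification, with the help of auxiliary constant letters. The use of minimal idempotents follows the proof of the Hales--Jewett theorem in \cite{BBH}. Absorbing constants by a dual Ramsey theorem is also the idea of \cite[Section 4]{HKST}.

For a discrete semigroup $S$ let $\overline S$ be the compact semigroup of ultrafilters on $S$. Homomorphisms extend to continuous homomorphisms. For idempotents, $\fq\le\fp$ means $\fq=\fp\fq=\fq\fp$. We use three facts from \cite[Chapters 1, 2 and 4]{HS}. Every idempotent lies above a minimal one. If $\fq$ is a minimal idempotent, then $\fq\overline S\fq$ is a group. Surjective homomorphisms map minimal idempotents to minimal idempotents.

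\begin{proposition}\label{prop:good}
For all $u\in V_\infty$ and $q,r\ge1$, the coset $u+qV$ contains an $r$-good vector.
\end{proposition}

\begin{proof}
Fix a positive $v\in V$, and a solution $w_0\in F(B)$ of $\cE$ with $\ab(w_0)=u$. It suffices to find, for each $r$-colouring $\kappa$ of $A^+$, a word $w^*\in B^+$ such that
\begin{equation}\label{eq:goal}
\ab(w^*)\in u+q\Z v,\qquad\kappa(f(w^*))=\kappa(f'(w^*))\quad\text{for all }(f,f')\in\cE .
\end{equation}
Indeed, distinct vectors $z\in u+q\Z v$ have distinct sums $|z|$. If none of them were $r$-good, we could combine their bad colourings into a single colouring violating \eqref{eq:goal}.

Take $e$ from Corollary \ref{cor:HDR} for $v$ and $r^{|A|^{|B|}}$ colours. Let $D=\{1,\dots,e|v|\}$ be a set of new letters, let $X=B\sqcup D$, and let $\one\in\Z^D$ be the constant vector. A triple $(f,f',g)$ is \emph{admissible} if $(f,f')\in\cE$ and $g\colon D\to A$ satisfies $g\one=e\cdot fv$. We write $f\sqcup g$ for the map $X\to A$ extending $f$ and $g$.

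\smallskip\noindent\emph{Step 1: idempotents.}
Let $\Lambda\le\Z^X$ be generated by $(qev,0)$ and $(0,q\one)$. For $\delta\in\Z^X/\Lambda$ let $S_\delta=\{w\in X^+:\ab(w)\in\delta\}$. These sets are nonempty, because $v$ is positive, and $\overline{S_\delta}\cdot\overline{S_{\delta'}}\subseteq\overline{S_{\delta+\delta'}}$. Let $S^D=S_0\cap D^+$. Choose a minimal idempotent $\fp$ of $\overline{S^D}$ and a minimal idempotent $\fq\le\fp$ of $\overline{S_0}$.

Let $(f,f',g)$ be admissible. The set $g(S^D)$ consists of all words of $A^+$ whose exponent vector is a multiple of $qe\cdot fv$. Therefore $f\sqcup g$ maps $S_0$ into $g(S^D)$. The idempotent $g(\fp)$ is minimal in $\overline{g(S^D)}$, and $(f\sqcup g)(\fq)\le g(\fp)$. The same is true for $f'$, so
\begin{equation}\label{eq:idem}
(f\sqcup g)(\fq)=(f'\sqcup g)(\fq)=g(\fp).
\end{equation}

\smallskip\noindent\emph{Step 2: inverses.}
Let $x\in B$, let $\delta$ be the class of $\ab(x)$, and choose $\bar x\in S_{-\delta}$. Both products of $\fq x\fq$ and $\fq\bar x\fq$ belong to the group $\fq\overline{S_0}\fq$. Hence $\fq x\fq$ is a unit of the monoid $\fq\overline{X^+}\fq$, and its inverse lies in $\overline{S_{-\delta}}$. So $x\mapsto\fq x\fq$ extends to a homomorphism $\rho$ from $F(B)$ to the group of units, and $\rho(w_0)\in\overline{S_{(u,0)+\Lambda}}$.

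For an admissible triple, \eqref{eq:idem} gives $(f\sqcup g)(\rho(x))=g(\fp)f(x)g(\fp)$, and likewise for $f'$. As $f$ is onto, all the elements $g(\fp)ag(\fp)$, $a\in A$, are units of $g(\fp)\overline{A^+}g(\fp)$. They define a homomorphism $\rho_g$ on $F(A)$, and
\[
(f\sqcup g)(\rho(w_0))=\rho_g(f(w_0))=\rho_g(f'(w_0))=(f'\sqcup g)(\rho(w_0)).
\]
There are finitely many admissible triples and $\rho(w_0)$ is an ultrafilter. Hence there is a word $w\in X^+$ with $\ab(w)\in(u,0)+\Lambda$ such that
\begin{equation}\label{eq:w}
\kappa((f\sqcup g)(w))=\kappa((f'\sqcup g)(w))\qquad\text{for all admissible }(f,f',g).
\end{equation}

\smallskip\noindent\emph{Step 3: removing the constants.}
Colour each map $g\colon D\to A$ by the tuple of the colours $\kappa((f\sqcup g)(w))$, where $f$ ranges over $A^B$. By the choice of $e$ there is $h\colon D\to B$ with $h\one=ev$ such that $fh$ and $f'h$ have the same colour for all $(f,f')\in\cE$. Put $w^*=(\id\sqcup h)(w)$. Then $\ab(w^*)\in u+q\Z v$. The triple $(f,f',f'h)$ is admissible, so by \eqref{eq:w}
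\[
\kappa(f(w^*))=\kappa((f\sqcup fh)(w))=\kappa((f\sqcup f'h)(w))=\kappa((f'\sqcup f'h)(w))=\kappa(f'(w^*)).\qedhere
\]
\end{proof}

\subsection{Exact measures}
We now assemble a partition of type exactly $m$ from several good vectors. The first lemma is the usual product argument; compare \cite[Theorem 3.2]{Me}.

\begin{lemma}\label{lem:product}
Let $z_1,\dots,z_s\in V$, where $z_j$ is $r_j$-good for
\[
r_j=r^{|A|^{\ell_j}},\qquad \ell_j=s|B|+|z_1|+\dots+|z_{j-1}| .
\]
Suppose that $m=\sum_jz_jh_j$ with $h_j\in H_+$. Then for every $r$-colouring $\kappa$ of the $A$-partitions there is $\beta$ of type $m$ with $\kappa(f\beta)=\kappa(f'\beta)$ for all $(f,f')\in\cE$.
\end{lemma}

\begin{proof}
Since $\sum_j|z_j|h_j=1$, we can partition $E$ into clopen sets $E_{j,i}$, $1\le i\le|z_j|$, with $[E_{j,i}]=h_j$. A tuple of words $(y_1,\dots,y_s)$ of lengths $|z_1|,\dots,|z_s|$ defines the map which equals $y_j(i)$ on $E_{j,i}$. So $\kappa$ colours such tuples over $A$; those which do not define a surjection are coloured arbitrarily.

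We choose words $w_j\in B^+$ with $\ab(w_j)=z_j$ for $j=s,s-1,\dots,1$. At step $j$, colour $y\in A^{|z_j|}$ by the list of all values
\[
\kappa\bigl(y_1,\dots,y_{j-1},y,f_{j+1}(w_{j+1}),\dots,f_s(w_s)\bigr),\qquad y_i\in A^{|z_i|},\ f_i\in A^B .
\]
There are at most $r_j$ colours, and we take $w_j$ from the definition of a good vector. The tuple $(w_1,\dots,w_s)$ defines a partition $\beta$ of type $m$. For $(f,f')\in\cE$ we can pass from $f\beta$ to $f'\beta$ one coordinate at a time without changing the colour.
\end{proof}

\begin{lemma}\label{lem:cone}
There are positive vectors $v_1,\dots,v_n\in V$ spanning $V\otimes\Q$ and functions $k_j>0$ in $\Aff(K)$ such that $m=\sum_jv_jk_j$.
\end{lemma}

\begin{proof}
Choose positive $v_1,\dots,v_d\in V$ spanning $V\otimes\Q$. Choose $\varepsilon\in H_+$ so small that $m'=m-(v_1+\dots+v_d)\varepsilon$ belongs to $H_+^B$. By \ref{H4}, the entries of $m'$ lift to nonnegative vectors in some $\Z^{l}$ which satisfy the finitely many relations $fm'=f'm'$. Reading off coordinates, we get $m'=\sum_iv_i'h_i$ with nonnegative $v'_i\in V$ and $h_i\in H_+$. For a small rational $\delta>0$, replace each $v_i'$ by $v_i'+\delta v_1$ and decrease the coefficient of $v_1$ from $\varepsilon$ to $\varepsilon-\delta\sum_ih_i$. Finally, clear the denominators.
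\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rado}\ref{rado1}]
Fix $r$. Take $v_1,\dots,v_n$ from Lemma \ref{lem:cone} and generators $u_1,\dots,u_d$ of $V_\infty$, and put $s=n+d$. We choose $z_1,\dots,z_s$ successively so that $z_j$ is $r_j$-good, with $r_j$ as in Lemma \ref{lem:product}. For $j\le n$ let $z_j$ be a positive multiple of $v_j$, given by Corollary \ref{cor:HDR}. Then fix $q\ge1$ with $qV\subseteq\Z z_1+\dots+\Z z_n$. For $i\le d$ take $z_{n+i}\in u_i+qV$, given by Proposition \ref{prop:good}.

Applying a projection of $\Z^B$ onto $V$ to the hypothesis, we get $m\in\sum_iu_ig_i+qVH$ for some $g_i\in H$. Choose small positive elements $h_{n+i}\in g_i+qH$. Then
\[
m'=m-\sum_{i\le d}z_{n+i}h_{n+i}
\]
belongs to $qVH$ and is as close to $m$ as we wish. Consider the equation
\begin{equation}\label{eq:lin}
z_1h_1+\dots+z_nh_n=m' .
\end{equation}
It has a solution in $H^n$, by the choice of $q$. If $m'$ is close enough to $m$, it also has a strictly positive solution in $\Aff(K)^n$, by Lemma \ref{lem:cone} and because $z_1,\dots,z_n$ span $V\otimes\R$. The difference of these solutions is a combination of integer relations among $z_1,\dots,z_n$ with coefficients in $\Aff(K)$. Approximating the coefficients by \ref{H3}, we obtain a solution of \eqref{eq:lin} in $H_+^n$. Now Lemma \ref{lem:product} applies.
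\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:degrees}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:degrees}]
Let $n\in H_+^A$ be a type and let $k=|A|$. By Lemmas \ref{lem:Phi} and \ref{lem:degree}, applied to the map $y\mapsto y_\alpha$, its Ramsey degree is at least $k!$. If $H$ is not divisible and $k\ge3$, the degree is infinite by Corollary \ref{cor:meager}\ref{meagerB}. The case $k=1$ is trivial.

For the remaining upper bounds, let $m\in H_+^B$ be a type and order $B$ arbitrarily. Let $\cE$ consist of all pairs of surjections which satisfy $fm=f'm=n$ and induce the same order on $A$. It suffices to show that $(\cE,m)$ is partition regular. If $H$ is divisible, then $qH^B=H^B$ for all $q$, and Theorem \ref{thm:rado}\ref{rado1} applies.

Let $k=2$ and $x_0=\min B$. For $v\in V$ put
\[
w=x_0^{|v|}\prod_{x\ne x_0}(x_0^{-1}x)^{v_x},
\]
so that $\ab(w)=v$. If $f(x_0)=a$ and $b$ is the other letter, then $f(w)=a^{|v|}(a^{-1}b)^{(fv)_b}$. For $(f,f')\in\cE$ we have $f(x_0)=f'(x_0)$ and $fv=f'v$, hence $f(w)=f'(w)$. Thus $V_\infty=V$, and Theorem \ref{thm:rado}\ref{rado1} applies again.
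\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part \ref{main1}. By Lemma \ref{lem:Phi} there is a factor map $\pi\colon M(G)\to\Phi$. Since $G$ has a base of open subgroups, $M(G)$ is zero-dimensional \cite{Pe}. Let $C\subseteq M(G)$ be clopen. By compactness, $C$ is invariant under $G_\alpha$ for some partition $\alpha$, say with $k$ blocks. By Lemma \ref{lem:degree} and Theorem \ref{thm:degrees}, the map
\[
z\mapsto(\pi(z)_\alpha,1_C(z))
\]
takes at most $k!$ values. Its first coordinate already takes $k!$ values, so $1_C(z)$ is determined by $\pi(z)$. Hence $\pi$ is injective.

Part \ref{main2}. We have $H\ne pH$ for some prime $p$. Corollary \ref{cor:meager}\ref{meagerA} applies both to a minimal subflow $Y$ of the metrizable flow $T$ and to $M(G)$. A metrizable universal minimal flow of a Polish group has a comeager orbit \cite{BMT}. Hence $M(G)$ is not metrizable.
\end{proof}

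\section{Nilpotent obstructions}\label{sec:nil}

In this section we prove parts \ref{rado2} and \ref{rado3} of Theorem \ref{thm:rado}. Let $S_c\le F(B)$ be the group of solutions of $\cE$ modulo $\gamma_{c+1}F(A)$, so that $S_0=F(B)$ and $V_c=\ab(S_c)$. Let $F_p(B)$ be the free pro-$p$ group on $B$. The map $\ab$ extends continuously to $F_p(B)\to\Z_p^B$.

We use the Magnus expansion $a\mapsto1+X_a$ of $F(A)$ in noncommuting power series. An element belongs to $\gamma_cF(A)$ if and only if its expansion has no terms of degrees $1,\dots,c-1$ \cite[Chapter 5]{MKS}. Each coefficient extends to a continuous map $F_p(A)\to\Z_p$.

\begin{lemma}\label{lem:nil}
Let $c\ge1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{nilA} $V_c$ has finite index in $V$.
\item\label{nilB} Every solution of $\cE$ in $F_p(B)$ is a limit of elements of $S_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{nilA} For $v\in V$ consider the element $\exp(\sum_xv_x\log x)$ of the Mal'cev completion of $F(B)/\gamma_{c+1}F(B)$ (see \cite[Chapter 6]{Se}). Its image under $f$ is $\exp(\sum_a(fv)_a\log a)$, so it solves $\cE$. Some positive power of it belongs to $F(B)/\gamma_{c+1}F(B)$. Hence a positive multiple of $v$ lies in $V_c$.

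\ref{nilB} We use induction, starting with the density of $S_0$. Let $\hat w$ be a solution and let $w_i\to\hat w$ with $w_i\in S_{c-1}$. For $w\in S_{c-1}$ let $o(w)\in\Z^{\cE\times A^c}$ list the coefficients of degree $c$ of the elements $f(w)^{-1}f'(w)$. These elements are central modulo $\gamma_{c+1}F(A)$, so $o$ is a homomorphism, and its kernel is $S_c$.

By continuity, $o(w_i)\to0$ $p$-adically. The $p$-adic topology of a finitely generated free abelian group induces the $p$-adic topology on each subgroup. Hence $o(w_i)=p^{k_i}o(s_i)$ with $s_i\in S_{c-1}$ and $k_i\to\infty$. The elements $w_is_i^{-p^{k_i}}$ belong to $S_c$ and converge to $\hat w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rado}\ref{rado2}]
Fix $y\in\Phi$ and colour $\alpha$ by $y_\alpha$. If $\beta$ is given by partition regularity, then the order $y_\beta$ witnesses the order condition.

Let $p$ be a prime and let $\chi\colon H\to\Z_p$ be a homomorphism. There is a family $(\xi_\alpha)$, where $\xi_\alpha$ belongs to the free pro-$p$ group on the range of $\alpha$, such that
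\[
\ab(\xi_\alpha)=\chi[\alpha]\qquad\text{and}\qquad\xi_{f\alpha}=f(\xi_\alpha).
\]
Indeed, these conditions can be met for the coarsenings of any single partition, and we apply compactness. For an open normal subgroup $N$ of $F_p(A)$, colour $\alpha$ by the coset $\xi_\alpha N$. Partition regularity gives an element $w=\xi_\beta$ with $\ab(w)=\chi(m)$ which solves $\cE$ modulo $N$. By compactness there is an exact solution $\hat w\in F_p(B)$ with $\ab(\hat w)=\chi(m)$. By Lemma \ref{lem:nil}\ref{nilB}, $\chi(m)$ lies in the $\Z_p$-span of $V_c$.

By Lemma \ref{lem:nil}\ref{nilA} there are a basis $(e_i)$ of $V$ and integers $d_i\ge1$ such that $(d_ie_i)$ is a basis of $V_c$. Write $m=\sum_ie_ih_i$. We have shown that $\chi(h_i)\in d_i\Z_p$ for all $p$ and $\chi$. By Lemma \ref{lem:chi}, $h_i\in d_iH$, so $m\in V_cH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rado}\ref{rado3}]
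By parts \ref{rado1} and \ref{rado2}, it suffices to show that the order condition implies $V_n\subseteq V_\infty$. We use the standard commutator argument for subdirect products; see \cite{BM}. Let $\cF=\{f_1,\dots,f_n\}$. We may assume that $n\ge2$.

All the maps $f_i$ send $x_0=\min B$ to the same letter $a_0$. Put $F=F(B\setminus\{x_0\})$ and $\Gamma=F(A\setminus\{a_0\})$. Setting $x_0=1$ and $a_0=1$, we obtain surjective homomorphisms $\bar f_i\colon F\to\Gamma$. Let $K_i$ be their kernels. By independence $K_iK_j=F$, and so $\bar f_i(K_j)=\Gamma$, whenever $i\ne j$.

Fix $i$ and consider the left-normed commutators with $n$ entries, one from each $K_j$, $j\ne i$, and the last one from $F$. They lie in $[F,F]\cap\bigcap_{j\ne i}K_j$, and their images under $\bar f_i$ are all the left-normed commutators with $n$ entries in $\Gamma$. Therefore
\begin{equation}\label{eq:delta}
\bar f_i\Bigl([F,F]\cap\bigcap_{j\ne i}K_j\Bigr)\supseteq\gamma_n\Gamma .
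\end{equation}

Let $w\in S_n$ and $u=\ab(w)$, and let $\bar w\in F$ be obtained from $w$ by deleting $x_0$. The elements $\bar f_i(\bar w)$ are congruent modulo $\gamma_n\Gamma$. By \eqref{eq:delta} we can correct them one at a time. This gives $w'\in F$ with $\ab(w')=\ab(\bar w)$ such that all $\bar f_i(w')$ are equal to one element $g\in\Gamma$. Let $\iota$ denote the substitutions $x\mapsto x_0^{-1}x$ and $a\mapsto a_0^{-1}a$, so that $f_i\iota=\iota\bar f_i$. Then $x_0^{|u|}\iota(w')$ has exponent vector $u$, and each $f_i$ maps it to $a_0^{|u|}\iota(g)$. Hence $u\in V_\infty$.
\end{proof}

\section{Further results and questions}\label{sec:remarks}

\subsection{Good measures}
Let $\mu$ be a good measure. The group $H$ is then generated by the numbers $\mu(U)$, $U$ clopen. By Theorem \ref{thm:main}, the stabilizer of $\mu$ has a metrizable universal minimal flow if and only if $H$ is a vector space over $\Q$.

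\begin{remark}\label{rem:dyadic}
Consider Theorem \ref{thm:HDR} with $k$, $l$ and $N$ required to be powers of two. The proof of Theorem \ref{thm:degrees} for $H=\Z[\frac12]$, together with compactness, shows that this statement is true for $k=2$. For each $k\ge4$ it stays false even if we allow the coarsenings to have $d$ colours, where $d$ is any number depending only on $k$.
\end{remark}

\subsection{An independent family which is not partition regular}
The algebraic condition in Theorem \ref{thm:rado}\ref{rado3} cannot be omitted. Suppose that $H\ne2H$, and take $\chi$ and $t\in T$ as in Section \ref{sec:flow} for $p=2$. Let $A=\{0,1,2\}$, and let $B$ consist of $20$ triples of letters. Let $m$ be a type which gives each letter of the second triple the same value $\varepsilon$, with $\chi(\varepsilon)$ odd, and which is constant on each of the later triples. To each of the six bijections $\sigma$ of the second triple onto $A$ we assign three of the last $18$ triples, without repetition.

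For each $\sigma$ and each subset $I$ of its three triples, let $f_{\sigma,I}\colon B\to A$ be equal to $\sigma$ on the second triple, to $(1,2,0)$ on the triples in $I$, and to $(0,1,2)$ on all the others. Let $\cF$ consist of the $42$ maps with $I\ne\emptyset$. They all give the same vector $fm$, and the first triple ensures the order condition. Any two of them agree on the first triple and differ by a cyclic shift on another one, so $\cF$ is independent.

Put $\kappa(\alpha)=t(\alpha^{-1}(1),\alpha^{-1}(2))\bmod2$, and let $\beta$ have type $m$. For fixed $\sigma$, the value $\kappa(f_{\sigma,I}\beta)$ is a polynomial of degree at most two in the indicator vector of $I$. So its sum over all eight sets $I$ is zero. If $Y_1,Y_2,Y_3$ are the blocks of $\beta$ labelled by the second triple, then by additivity and \eqref{eq:T}
\[
\sum_{f\in\cF}\kappa(f\beta)\equiv\sum_\sigma\kappa(f_{\sigma,\emptyset}\beta)\equiv\sum_{i\ne j}t(Y_i,Y_j)=3\chi(\varepsilon)^2\equiv1\pmod2 .
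\]
As $|\cF|$ is even, the partitions $f\beta$ do not all have the same colour.

\subsection{Two questions}
The proof of \eqref{eq:delta} breaks down when two maps have a nontrivial common coarsening.

\begin{question}\label{q:converse}
Does the converse of Theorem \ref{thm:rado}\ref{rado2} hold for every system $\cE$?
\end{question}

The families $(\xi_\alpha)$ from Section \ref{sec:nil} form a metrizable flow $X_\chi$. For $L$ there is one such flow $X_p$ for each odd prime $p$, corresponding to the inclusion $\Z[\frac12]\subseteq\Z_p$.

\begin{question}\label{q:model}
Is $M(L)$ a highly proximal extension of a minimal subflow of $\Phi\times\prod_{p\text{ odd}}X_p$?
\end{question}

\end{document}
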